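\documentclass[hidelinks,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On Ruzsa's bi--Sidon problem for $B_h[g]$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset\R\setminus\{0\}$ be finite. For every sufficiently large $h$ we find $S\subset A$ that is a $B_h$ set for both addition and multiplication, with
$$|S|\gg_h |A|^{1/h}.$$
This order of magnitude is best possible. If two representations are allowed for one of the operations, the same bound holds for all $h\ge3$, and up to logarithms for $h=2$. This determines the exponent in the $B_h[g]$ form of a problem of Ruzsa for all but finitely many pairs $(h,g)$. Ruzsa's original case $(2,1)$ remains open.
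\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $h\ge2$ and $g\ge1$ be integers. A subset $S$ of an abelian group is a $B_h[g]$ {\em set} if no element of the group is the sum of more than $g$ multisets of $h$ elements of $S$. A $B_h[1]$ set is called a $B_h$ set, and a $B_2$ set is called a {\em Sidon set}. We call $S\subset\R\setminus\{0\}$ a {\em bi--$B_h[g]$ set} if it is a $B_h[g]$ set for both addition and multiplication. Let $F_{h,g}(N)$ be the largest $m$ such that every set of $N$ nonzero reals has a bi--$B_h[g]$ subset of size $m$.

We write $a\ll b$ if $a\le Cb$, and $a\lesssim b$ if $a\le Cb\log^C(2n)$, where $n$ is the size of the set under discussion and $C$ may depend on $h$ and $g$. Counting $h$--fold sums in $\{1,\dots,N\}$ gives
\begin{equation}\label{upper}
F_{h,g}(N)\ll N^{1/h}.
\end{equation}
For one operation at a time this order is always attained, by work of Bose and Chowla \cite{BC} and of Koml\'os, Sulyok and Szemer\'edi \cite{KSS}. The question is whether the second operation costs anything.

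\begin{conj}\label{conj}
Fix $h\ge2$ and $g\ge1$. Then
$$F_{h,g}(N)=N^{1/h+o(1)}.$$
\end{conj}

Bi--Sidon sets were introduced by Ruzsa \cite{Ru}, who observed that $F_{2,1}(N)\gg N^{1/3}$ and asked for the true order (see \cite{PZ}). Pach and Zakharov \cite{PZ} proposed the exponent $1/2$, and Conjecture \ref{conj} is the direct extension of their proposal to all $h$ and $g$. They proved $F_{2,1}(N)\gtrsim N^{11/26}$, using Shakan's \cite{Sh} form of the Balog--Wooley decomposition \cite{BW}. Their method turns an energy bound $N^{3-\delta}$ in that decomposition into the exponent $(1+\delta)/3$. To reach $1/2$ it needs $\delta=1/2$, which would give the exponent $3/2$ in the sum--product problem. For general $h$, random sampling and deletion stops short of the exponent $1/h$ even for $\{1,\dots,N\}$. To our knowledge, no case of Conjecture \ref{conj} has been established before. We prove it for all large $h$, with no loss in the order of magnitude.

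\begin{theorem}\label{large}
There is an absolute constant $h_0$ such that for every $h\ge h_0$,
$$N^{1/h}\ll F_{h,1}(N)\ll N^{1/h}.$$
\end{theorem}

A single extra representation, for just one of the operations, lets us treat every $h$.

\begin{theorem}\label{two}
Let $h\ge2$ and let $A\subset\R\setminus\{0\}$ be finite. Then there exists $S\subset A$ such that
\begin{itemize}
\item[(i)] $S$ is a $B_h$ set for one of addition and multiplication,
\item[(ii)] $S$ is a $B_h[2]$ set for the other,
\item[(iii)] $|S|\gg|A|^{1/h}$ if $h\ge3$, and $|S|\gtrsim|A|^{1/2}$ if $h=2$.
\end{itemize}
\end{theorem}

Thus Conjecture \ref{conj} holds whenever $g\ge2$ or $h\ge h_0$. We do not settle the finitely many cases with $g=1$ and $h<h_0$, which include Ruzsa's original one. The value of $h_0$ given by our proof is very large.

A companion problem of Klurman and Pohoata asks whether one can always exceed the exponent $1/2$ with a Sidon subset for {\em one} of the two operations (see \cite{RW}). Shkredov \cite{Shk} showed that one can if a large bounded number of representations is allowed. For sets of integers, Jing and Mudgal \cite{JM} exceeded the exponent $1/h$ with $B_h[g]$ sets, where $g\le30h$ in general and $g=1$ for large $h$. A step in the proof of Theorem \ref{two} replaces $30h$ by $2$ for all $h\ge3$.

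\begin{theorem}\label{either}
Let $h\ge3$ and let $A\subset\R\setminus\{0\}$ be finite. Then $A$ contains an additive or a multiplicative $B_h[2]$ set $S$ with
$$|S|\gg|A|^{\frac1h+\frac1{12h^2}}.$$
\end{theorem}

Our plan is that of Pach and Zakharov: treat one operation with a randomized algebraic construction, and show that the result has few relations for the other. They need a Sidon set that behaves like a random set on quadruples, and a random parabola provides this. We need a $B_h$ set that behaves like a random set on tuples of length up to $3h$. Such tuples may satisfy many linear relations, which the construction could preserve. Our main tool says that, up to constants, the only loss comes from a single worst subspace. Write $\one=(1,\dots,1)$.

\begin{defn}
Let $U\subset\R$ be finite. A {\em $k$--family} is a set $\cE\subset U^k$ of tuples with distinct coordinates. For $2\le\rho\le k$ we define
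$$\cE(\rho):=\max_L|\cE\cap L|,$$
where $L$ ranges over the $\rho$--dimensional subspaces of $\R^k$ containing $\one$.
\end{defn}

\begin{theorem}\label{main}
Let $U\subset\R$ have size $n$, let $K\ge1$, and put $p=n^{1/h-1}$. Suppose we are given $s$ families, each of which is a $k$--family $\cE$ for some $2\le k\le3h$ and satisfies
\begin{itemize}
\item[(i)] $|\cE|\,p^k\le Kn^{1/h}$,
\item[(ii)] $\cE(\rho)\,p^{\rho+1}\le Kn^{1/h}$ for $2\le\rho\le k-2$.
\end{itemize}
Then there is an additive $B_h$ set $S\subset U$ with $|S|\gg_{s}n^{1/h}/K$ that contains no tuple of any of the families.
\end{theorem}

Condition (i) is what the deletion method would ask of a truly random subset of density $p$. We verify it with sum--product estimates in Sections \ref{sectwo} and \ref{seclarge}. In our applications, condition (ii) holds for every $U$, by the dimension count in Section \ref{secsub}.

Besides the plan of \cite{PZ}, we use Ruzsa's method \cite{Ru2} of building Freiman homomorphisms from fractional parts. The sum--product input for Theorems \ref{two} and \ref{either} is the third energy decomposition of Shakan \cite{Sh}. The input for Theorem \ref{large} is a decomposition of the kind developed by Mudgal \cite{Mu1,Mu2,Mu3}.

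\section{Main avoidance result}

In this section constants may also depend on $s$. A single point is an admissible $S$, so we may assume that $n$ is large. The proof of Theorem \ref{main} has two steps. We first map a positive proportion of $U$ into $\Z^J$, keeping the relations between $h$--fold sums and destroying nearly all relations with large coefficients. We then pull back the moment curve under a random affine map.

For $\bu=(u_1,\dots,u_k)\in U^k$, consider the lattice of relations
$$\Lambda(\bu)=\{c\in\Z^k: c\cdot\bu=c\cdot\one=0\}.$$
Let $\lambda_j(\bu)$ be the least $\lambda$ such that $\Lambda(\bu)$ contains $j$ linearly independent vectors of Euclidean length at most $\lambda$. If there is no such $\lambda$, put $\lambda_j(\bu)=\infty$.

The points $(u,1)$ with $u\in U$ generate a free abelian subgroup of $\R\times\Z$. Choose a homomorphism from this group to $\R/\Z$ according to Haar measure, and let $y(u)\in[0,1)$ represent the image of $(u,1)$. We apply functions to tuples coordinatewise. By orthogonality, for $c\in\Z^k$,
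\begin{equation}\label{orth}
\mathbb{E}\,e^{2\pi i\,c\cdot y(\bu)}=1_{\Lambda(\bu)}(c).
\end{equation}
Set
$$M=\lfloor n^{1/(6h^2)}\rfloor,\qquad z(u)=\lfloor My(u)\rfloor.$$

\begin{lemma}\label{anti}
Let $1\le j<k\le3h$, let $\bu\in U^k$, and let $L\subset\R^k$ be a subspace of codimension $j$. Then
$$\mathbb{P}(z(\bu)\in L)\ll\frac1{\min\{\lambda_j(\bu),M\}}.$$
\end{lemma}

\begin{proof}
Write $x=x'+x''$ with $x'\in L$ and $x''\in L^\perp$. If $z(\bu)\in L$, then $|y(\bu)'|\le\sqrt k$ and $|y(\bu)''|\le\sqrt k/M$. For each $d\le k$, fix a nonnegative Schwartz function $\psi_d$ on $\R^d$ that is at least $1$ on the ball of radius $\sqrt k$ and whose Fourier transform is supported in the unit ball. Using orthonormal coordinates on $L$ and $L^\perp$, put $G(x)=\psi_{k-j}(x')\psi_j(Mx'')$. Poisson summation and \eqref{orth} give
\begin{align*}
\mathbb{P}(z(\bu)\in L)&\le\mathbb{E}\sum_{a\in\Z^k}G(y(\bu)+a)=\sum_{c\in\Lambda(\bu)}\widehat G(c)\\
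&\ll M^{-j}\,\#\{c\in\Lambda(\bu):|c'|\le1,\ |c''|\le M\}.
\end{align*}
Let $\lambda=\min\{\lambda_j(\bu),M\}\ge1$. The region $|c'|\le1$, $|c''|\le M$ is covered by $O((M/\lambda)^j)$ balls of diameter $\lambda/2$. The points of $\Lambda(\bu)$ in one ball differ by vectors shorter than $\lambda_j(\bu)$, so they lie in an affine subspace of dimension $j-1$. They are integer points, so there are $O(\lambda^{j-1})$ of them. Hence the count above is $O(M^j/\lambda)$.
\end{proof}

Put $J=30h^3$. Given maps $z_1,\dots,z_J:U\to\Z$, the {\em rank} of $\bu\in U^k$ is the dimension of the span of $\one,z_1(\bu),\dots,z_J(\bu)$ in $\R^k$.

\begin{lemma}\label{model}
There are maps $z_1,\dots,z_J:U\to\{0,\dots,M-1\}$ and a set $U'\subset U$ with $|U'|\gg n$ such that
\begin{itemize}
\item[(a)] every pair of distinct elements of $U$ has rank $2$,
\item[(b)] each given $k$--family $\cE$ has $O(\cE(\rho))$ tuples of rank $\rho$, for $2\le\rho\le k-2$,
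\item[(c)] if $u_1+\dots+u_h=u_1'+\dots+u_h'$ with all terms in $U'$, then $\sum_iz_l(u_i)=\sum_iz_l(u_i')$ for every $l$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(y_l,z_l)$, $1\le l\le J$, be independent copies of $(y,z)$. Suppose that $\bu\in U^k$ has rank $k-j$, where $1\le j<k$. Then some $k$ of the vectors $z_l(\bu)$ span, together with $\one$, a subspace of codimension $j$ that contains the other $J-k$. Conditioning on these $k$ vectors and applying Lemma \ref{anti} to the others, we get
\begin{equation}\label{rank}
\mathbb{P}(\bu\text{ has rank }k-j)\ll\min\{\lambda_j(\bu),M\}^{k-J}.
\end{equation}
Our choice of $J$ ensures that $M^{J-3h}\ge n^{3h}$ and $J>k^2+k$.

A pair of distinct elements has $\lambda_1=\infty$. So (a) fails with probability $O(n^2M^{2-J})=o(1)$.

For (b), we may assume that $\cE$ is nonempty, so that $\cE(\rho)\ge1$. Let $j=k-\rho$. A tuple with $\lambda_j(\bu)<2\lambda$ is orthogonal to $j$ independent integer vectors of length less than $2\lambda$ and coordinate sum zero. It therefore lies in one of $O(\lambda^{k^2})$ subspaces of dimension $\rho$ containing $\one$. By \eqref{rank}, the expected number of tuples of rank $\rho$ in $\cE$ is
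$$\ll\sum_{\lambda=1,2,4,\dots}\lambda^{k^2+k-J}\,\cE(\rho)+n^kM^{k-J}\ll\cE(\rho).$$
There are $O(1)$ pairs $(\cE,\rho)$, so by Markov's inequality some outcome satisfies both (a) and (b). Fix such an outcome.

Color $u\in U$ by the $2J$ integers $\lfloor hy_l(u)\rfloor$ and $\lfloor h\{My_l(u)\}\rfloor$, where braces denote the fractional part. Let $U'$ be the largest color class, so that $|U'|\ge h^{-2J}n$. In the situation of (c), the number $\sum_i(y_l(u_i)-y_l(u_i'))$ is an integer of absolute value less than $1$, and so it is zero. It follows that
$$\sum_i\bigl(z_l(u_i)-z_l(u_i')\bigr)=\sum_i\bigl(\{My_l(u_i')\}-\{My_l(u_i)\}\bigr),$$
and this vanishes for the same reason.
\end{proof}

The next lemma is the source of the exponent $\rho+1$ in Theorem \ref{main}. For $t\in\F_q^k$ we write $t^e=(t_1^e,\dots,t_k^e)$.

\begin{lemma}\label{curve}
Let $q>h$ be prime, and let $L\subset\F_q^k$ be a subspace of dimension $\rho<k$ containing $\one$. Then at most $h!\,q^{\rho+1-h}$ vectors $t$ with distinct coordinates satisfy $t,t^2,\dots,t^h\in L$.
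\end{lemma}

\begin{proof}
Choose a set $I$ of $\rho+1$ coordinates onto which $L$ projects injectively. There is a nonzero $c\in L^\perp$ supported on $I$. Each $t$ in question is determined by $(t_i)_{i\in I}$ and satisfies
$$\sum_{i\in I}c_it_i^e=0,\qquad 0\le e\le h.$$
If there is such a $t$, then $c$ has at least $h+2$ nonzero entries, by the Vandermonde determinant. Choose $h$ indices in the support of $c$, and fix $t_i$ for the other $\rho+1-h$ indices in $I$. The equations with $1\le e\le h$ form a square system with Jacobian matrix $(e\,c_it_i^{e-1})$. This matrix is invertible when the $t_i$ are distinct. By B\'ezout's theorem, there are at most $h!$ nonsingular solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $z_1,\dots,z_J$ and $U'$ from Lemma \ref{model}. Let $q$ be a prime with $2n\le q^h\ll n$, so that $q^{1-h}$ has the same order as $p$. Choose $\xi_0,\dots,\xi_J\in\F_q^h$ uniformly and independently, and set
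$$\phi(u)=\xi_0+\sum_{l=1}^Jz_l(u)\xi_l.$$
Let $\bu$ be a tuple of length $k\le3h$ and rank $\rho$. Every minor of the matrix with rows $\one,z_1(\bu),\dots,z_J(\bu)$ has absolute value at most $(3h)!M^{3h}<q$. So these rows span a subspace $L\subset\F_q^k$ of the same dimension $\rho$. The vectors $(\phi(u_1)_e,\dots,\phi(u_k)_e)$, $1\le e\le h$, are independent and uniform on $L$.

Let $R$ be the set of $u\in U'$ such that $\phi(u)$ lies on the curve $\{(t,t^2,\dots,t^h):t\in\F_q\}$ and no other element of $U'$ has the same image. By (a), the values of $\phi$ are pairwise independent, so
$$\mathbb{E}|R|\ge|U'|\,q^{1-h}(1-nq^{-h})\gg n^{1/h}.$$

Suppose that two multisets of $h$ elements of $R$ have the same sum. By (c), the corresponding multisets of parameters $t$ have the same first $h$ power sums. Since $q>h$, Newton's identities show that they coincide. As $\phi$ is injective on $R$, we conclude that $R$ is a $B_h$ set.

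If $\bu$ has distinct coordinates, all in $R$, then the corresponding parameters are distinct. For $\rho=k$ this has probability at most $q^{(1-h)k}$. For $\rho<k$, Lemma \ref{curve} bounds the probability by $h!\,q^{\rho+1-h}q^{-h\rho}$. In both cases,
$$\mathbb{P}(\bu\in R^k)\ll p^{\min\{k,\rho+1\}}.$$
By (a), (b) and the hypotheses, each family satisfies
$$\mathbb{E}|\cE\cap R^k|\ll|\cE|\,p^k+\sum_{\rho=2}^{k-2}\cE(\rho)\,p^{\rho+1}\ll Kn^{1/h}.$$

Keep each element of $R$ independently with probability $\theta$, and then delete one element from every surviving tuple of the families. Since $k\ge2$, the expected number of elements left is at least $(c\theta-CK\theta^2)n^{1/h}$, for some constants $0<c<1<C$. We finish by taking $\theta=c/(2CK)$.
\end{proof}

\section{Relations inside a subspace}\label{secsub}

Replacing $S$ by $-S$ affects neither $B_h[g]$ property. At the cost of a factor of $2$, we may therefore assume from now on that $A\subset(0,\infty)$.

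We treat the two operations together. Let $f$ be either $\log$ on $(0,\infty)$ or $\exp$ on $\R$. In both cases $f$ and $f'$ are injective. Given $X\subset A$, we will take
\begin{equation}\label{choice}
(U,f(U))=(X,\log X)\qquad\text{or}\qquad(U,f(U))=(\log X,X),
\end{equation}
choosing so that $f(U)$ has little additive structure. If $S\subset U$ and $f(S)$ are both additive $B_h[g]$ sets, then $S$ corresponds to a bi--$B_h[g]$ subset of $X$. We keep the notation $n=|U|$ and $p=n^{1/h-1}$.

\begin{defn}
A {\em relation} of length $k\ge2$ is a vector $w\in(\Z\setminus\{0\})^k$ with $\sum_i|w_i|\le2h$. Its family consists of the $\bu\in U^k$ with distinct coordinates and $w\cdot f(\bu)=0$.

A {\em double relation} of length $k\ge2$ is a triple of distinct vectors $\alpha,\beta,\gamma\in\Z_{\ge0}^k$, each with coordinate sum at most $h$, such that
$$\min\{\alpha_i,\beta_i,\gamma_i\}=0<\max\{\alpha_i,\beta_i,\gamma_i\}\qquad(1\le i\le k).$$
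Its family consists of the $\bu\in U^k$ with distinct coordinates and
$$\alpha\cdot f(\bu)=\beta\cdot f(\bu)=\gamma\cdot f(\bu).$$
\end{defn}

Relations have length at most $2h$, double relations have length at most $3h$, and there are $O(1)$ of each. Given two or three distinct multisets with the same sum, we can cancel the part common to all of them and list the distinct elements that remain. Hence $f(S)$ is a $B_h$ set if $S$ avoids the families of all relations. Likewise, $f(S)$ is a $B_h[2]$ set if $S$ avoids the families of all double relations.

In a double relation, call an index $i$ {\em private to $\alpha$} if $\beta_i=\gamma_i=0$, and similarly for $\beta$ and $\gamma$. Each vector has at most $h$ nonzero entries, so
\begin{equation}\label{private}
\text{each of $\alpha,\beta,\gamma$ has at least $k-2h$ private indices.}
\end{equation}

To pass from dimensions to counts we use Wilkie's theorem \cite{Wi} that the real exponential field is o--minimal. By cell decomposition \cite[Chapter 3]{vdD}, every member $Z\subset\R^k$ of a fixed definable family is a union of boundedly many cells. A cell of dimension $d$ projects injectively onto some $d$ of the coordinates. Therefore
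\begin{equation}\label{grid}
|Z\cap U^k|\ll n^{\dim Z},
\end{equation}
uniformly over the family.

\begin{prop}\label{sub}
Let $\cE$ be the family of a relation or a double relation of length $k$, and let $2\le\rho\le k-2$. Then
$$\cE(\rho)\,p^{\rho+1}\ll n^{1/h}.$$
\end{prop}

The idea is that one equation always lowers the dimension of a subspace by one, which suffices when $\rho\le2h$. A larger subspace has too few normal vectors to be tangent to a double relation along a hypersurface, so there both equations count.

\begin{proof}
Let $L$ be a subspace of dimension $\rho$ containing $\one$. Let $Z$ be the set of $x\in L$ whose coordinates are distinct, lie in the domain of $f$, and satisfy the equations defining $\cE$. As $L$ varies, these sets form a definable family. We claim that $\dim Z\le\rho-1$ always, and that $\dim Z\le\rho-2$ if $\rho>2h$. By \eqref{grid}, the claim gives
$$\cE(\rho)\,p^{\rho+1}\ll\begin{cases}n^{(\rho+1)/h-2}&\text{if }\rho\le2h,\\ n^{(\rho+1)/h-3}&\text{if }2h<\rho\le3h-2,\end{cases}$$
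and the proposition follows.

There is a nonzero vector $w$ with $w\cdot f(x)=0$ on $Z$. Suppose that $\dim Z=\rho$. Then $Z$ contains a neighborhood in $L$ of some point $x$. If $f=\exp$, we get $\sum_iw_ie^{tx_i}=0$ for all $t$ near $1$. If $f=\log$, we differentiate along $x+t\one$ and get $\sum_iw_i/(x_i+t)=0$ for all $t$ near $0$. Since the $x_i$ are distinct, either identity forces $w=0$. This proves the first part of the claim.

Now let $\rho\ge2h+1$, so that we have a double relation. Put
$$v_i=(\alpha_i-\gamma_i,\ \beta_i-\gamma_i)\in\R^2\setminus\{0\},\qquad\Phi(x)=\sum_if(x_i)v_i.$$
The equations of $Z$ are $\Phi(x)=0$. The points of $Z$ at which the derivative of $\Phi|_L$ has rank $2$ form a manifold of dimension $\rho-2$, if there are any. At every other point of $Z$ there is a unit vector $\tau\in\R^2$ such that
$$c:=\bigl((\tau\cdot v_i)f'(x_i)\bigr)_{i=1}^k\in L^\perp.$$
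Let $I_\tau=\{i:\tau\cdot v_i=0\}$. Since $f'$ is injective, $\tau$ and $c$ determine $x_i$ for all $i\notin I_\tau$. In particular, the points that arise with $I_\tau=\emptyset$ form a set of dimension at most
$$1+(k-\rho)\le h\le\rho-2.$$

Only finitely many $\tau$ have $I_\tau\ne\emptyset$. Fix one of them. Indices private to different members of $\{\alpha,\beta,\gamma\}$ have nonparallel vectors $v_i$, so $I_\tau$ misses at least two of the three kinds of private index. By \eqref{private},
$$|I_\tau|\le k-2(k-2h)=4h-k.$$
Given $c$ and all but one of the coordinates in $I_\tau$, the equation $\Phi(x)=0$ determines the last coordinate. So the points that arise from this $\tau$ form a set of dimension at most
$$(k-\rho)+(4h-k)-1=4h-\rho-1\le\rho-2.$$
This proves the claim.
\end{proof}

\section{Sets with two representations}\label{sectwo}

It remains to verify condition (i) of Theorem \ref{main}. A double relation asks three sums to agree, so counting its solutions is a third moment problem. For a finite nonempty $V\subset\R$, set
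$$d^+(V)=\sup_{B}\frac{\|1_V*1_{-B}\|_3^3}{|V||B|^2},$$
where $B$ ranges over the finite nonempty subsets of $\R$. Define $d^\times(V)$ in the same way, with quotients in place of differences.

\begin{theorem}[{\cite[Theorem 1.10]{Sh}}]\label{shakan}
Every finite $A\subset(0,\infty)$ has subsets $X_1,X_2$, each of size at least $|A|/2$, with
$$d^+(X_1)\,d^\times(X_2)\lesssim|A|.$$
\end{theorem}

One of the two factors is $\lesssim|A|^{1/2}$, and $d^+(\log X_2)\le d^\times(X_2)$. We can therefore make the choice \eqref{choice} so that $n\ge|A|/2$ and $V=f(U)$ satisfies
\begin{equation}\label{dplus}
d^+(V)\lesssim n^{1/2}.
\end{equation}
We fix this choice for the rest of the section. Since $B$ is arbitrary in the definition of $d^+$, the bound \eqref{dplus} can be iterated in a standard way.

\begin{lemma}\label{iterate}
Let $1\le m\le h$, let $a_1,\dots,a_m$ be nonzero reals, and put $G_m=1_{a_1V}*\dots*1_{a_mV}$. Then
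$$\|G_m\|_3^3\lesssim n^{3m-3+2^{1-m}}.$$
\end{lemma}

\begin{proof}
The case $m=1$ is trivial. By \eqref{dplus} and dilation invariance, $\|1_{a_mV}*1_B\|_3\lesssim n^{1/2}|B|^{2/3}$ for every finite $B$. Expanding the values of $G_{m-1}$ in binary, we write $G_{m-1}=\sum_i2^i1_{B_i}$ with $O(\log 2n)$ terms. Each term has $2^i|B_i|^{2/3}\le\|G_{m-1}\|_{3/2}$. The triangle inequality and H\"older's inequality now give
$$\|G_m\|_3\lesssim n^{1/2}\|G_{m-1}\|_{3/2}\le n^{1/2}\|G_{m-1}\|_1^{1/2}\|G_{m-1}\|_3^{1/2}.$$
As $\|G_{m-1}\|_1=n^{m-1}$, the lemma follows by induction.
\end{proof}

\begin{lemma}\label{count}
Let $\cE$ be the family of a double relation of length $k$. Then $|\cE|\lesssim n^{k-\sigma}$ for some $\sigma$ with
$$h\sigma-(k-1)\ge\begin{cases}0&\text{if }h=2,\\1/4&\text{if }h\ge3.\end{cases}$$
\end{lemma}

\begin{proof}
We count the $v\in V^k$ with $\alpha\cdot v=\beta\cdot v=\gamma\cdot v$, in four cases.

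(1) Suppose $k\le h$. There is a nontrivial equation, so we may take $\sigma=1$. Then $h\sigma-(k-1)\ge1$.

(2) Suppose $h<k\le2h$. If $\alpha,\beta,\gamma$ were collinear, the middle one would have all $k$ entries positive, which is impossible for $k>h$. So the two equations are independent and we may take $\sigma=2$. Again $h\sigma-(k-1)\ge1$.

(3) Suppose $k=2h+1$. By \eqref{private} and symmetry, we may assume that the indices $1,2,3$ are private to $\alpha,\beta,\gamma$ respectively, and that $\alpha_4\ne\beta_4$. Fix $v_5,\dots,v_k$. The equation $(\alpha-\beta)\cdot v=0$ has nonzero coefficients on $v_1,v_2,v_4$ and does not involve $v_3$. By H\"older's inequality and Lemma \ref{iterate} with $m=2$, it has $\lesssim n^{7/6}n^{2/3}=n^{11/6}$ solutions. The other equation determines $v_3$. So we may take $\sigma=13/6$, and $h\sigma-(k-1)=h/6$.

(4) Suppose $k=2h+m$ with $2\le m\le h$. By \eqref{private}, we can select $m$ private indices for each of $\alpha,\beta,\gamma$. Fix the other $k-3m$ variables. The number of solutions is then $\sum_xG(x)G'(x)G''(x)$, where $G,G',G''$ are translates of $m$--fold convolutions as in Lemma \ref{iterate}. By H\"older's inequality we may take $\sigma=3-2^{1-m}$, so that
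$$h\sigma-(k-1)=h(1-2^{1-m})-(m-1).$$
For $m=2$ this equals $h/2-1$. For $m\ge3$ it is at least $1-m2^{1-m}\ge1/4$, because $h\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Lemma \ref{count}, the family of every double relation satisfies
$$|\cE|\,p^k\lesssim n^{k/h-\sigma}.$$
Hence $|\cE|\,p^k\ll n^{1/h}$ if $h\ge3$, and $|\cE|\,p^k\lesssim n^{1/h}$ if $h=2$. Together with Proposition \ref{sub}, this lets us apply Theorem \ref{main} to these families, with $K\ll1$ and $K\lesssim1$ respectively. We obtain a $B_h$ set $S\subset U$ of the required size such that $f(S)$ is a $B_h[2]$ set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{either}]
Let $\eta=1/h+1/(12h^2)$, and keep each element of $U$ independently with probability $n^{\eta-1}$. Since $k-1<3h$, Lemma \ref{count} gives
$$(k-1)\eta<\frac{k-1}h+\frac1{4h}\le\sigma.$$
So the expected number of surviving tuples from the family of a double relation is $\lesssim n^{k\eta-\sigma}$, and hence is $o(n^\eta)$. Delete one element from each of them. For some outcome we are left with $S\subset U$ such that $|S|\gg n^\eta$ and $f(S)$ is a $B_h[2]$ set.
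\end{proof}

\section{Sets with unique representation}\label{seclarge}

Let $T_m^+(X)$ be the number of solutions to $x_1+\dots+x_m=x_{m+1}+\dots+x_{2m}$ in $X$, and let $T_m^\times(X)$ be its multiplicative analog. Fourier transforms are taken on the finitely generated group in question, so that $T_m^+(X)=\|\widehat{1_X}\|_{2m}^{2m}$. For Theorem \ref{large} it is enough to save two powers of $|X|$ in one of these energies.

\begin{prop}\label{decomp}
There is an absolute constant $h_0\ge3$ such that every finite $A\subset(0,\infty)$ has a subset $X$ with $|X|\ge|A|/2$ and
$$T_3^+(X)\ll|X|^4\qquad\text{or}\qquad T_{h_0}^\times(X)\le|X|^{2h_0-2}.$$
\end{prop}

We claim no novelty for Proposition \ref{decomp}. Mudgal proved decompositions with arbitrarily large savings for the integers \cite{Mu1}, and has noted that they extend to the reals \cite{Mu3}. We give a short proof of the form we need, combining small multiplicative rank with unit equations as in \cite{Mu2}. We use two results.

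The first follows by applying the Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV} and then the weak polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite[Theorem 1.3]{GGMT}.

\begin{theorem}\label{pfr}
There is an absolute constant $C$ with the following property. If $P\subset(0,\infty)$ is finite, $K\ge2$ and $T_2^\times(P)\ge|P|^3/K$, then at least $K^{-C}|P|$ elements of $P$ lie in one coset of a multiplicative group of rank at most $C\log K$.
\end{theorem}

The second is due to Evertse, Schlickewei and Schmidt.

\begin{theorem}[{\cite[Theorem 1.1]{ESS}}]\label{ess}
Let $\Gamma\subset\mathbb{C}^\times$ be a group of rank $r$, and let $a_1,\dots,a_t\in\mathbb{C}^\times$. Then $a_1x_1+\dots+a_tx_t=1$ has at most $\exp((6t)^{3t}(tr+1))$ solutions in $\Gamma^t$ with no vanishing subsum.
\end{theorem}

\begin{lemma}\label{extract}
There is an absolute constant $h_0\ge3$ with the following property. If $Y\subset(0,\infty)$ is a sufficiently large finite set and $T_{h_0}^\times(Y)\ge|Y|^{2h_0-2}$, then there is a nonempty $Z\subset Y$ with
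$$T_3^+(Z)\le|Z|^6|Y|^{-2}.$$
\end{lemma}

\begin{proof}
Let $\ell$ be a large integer and put $h_0=4^\ell$. We assume that $N=|Y|$ is large in terms of $\ell$. The constants in $\lesssim$ may depend on $\ell$, while those in $O(1/\ell)$ are absolute.

Let $\mu$ be the uniform probability measure on $Y$, let $\mu_m$ be its $m$--fold multiplicative convolution, and put
$$e_m=\|\mu_m\|_2^2=\int|\widehat\mu|^{2m}=N^{-2m}T_m^\times(Y).$$
This sequence is nonincreasing and log--convex, with $e_1=N^{-1}$ and $e_{h_0}\ge N^{-2}$. By pigeonholing, there is $m=2^i$ with $\ell\le i<2\ell$ such that $e_{2m}\ge N^{-1/\ell}e_m$. By log--convexity,
\begin{equation}\label{step}
\frac{e_m}{e_{m-1}}\ge\Bigl(\frac{e_m}{e_1}\Bigr)^{1/(m-1)}\ge N^{-1/\ell}.
\end{equation}

Split $\mu_m$ into dyadic level sets and apply the triangle inequality in $L^4$ to the Fourier transforms. We find a set $P=\{x:\Delta\le\mu_m(x)<2\Delta\}$ with $e_{2m}\lesssim\Delta^4T_2^\times(P)$. Since $\Delta|P|\le1$,
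$$N^{-1/\ell}e_m\lesssim\Delta^4T_2^\times(P)\le\Delta^4|P|^3\le\Delta^2|P|\le e_m.$$
Thus $T_2^\times(P)\gtrsim N^{-1/\ell}|P|^3$ and $\Delta^2|P|\gtrsim N^{-1/\ell}e_m$. By Theorem \ref{pfr}, there is a coset $H$ of a group $\Gamma$ of rank $r\le O(1/\ell)\log N$ such that
$$\|\mu_m1_H\|_2^2\ge\Delta^2|P\cap H|\ge N^{-O(1/\ell)}e_m.$$

On the other hand, we can split $\mu$ over the cosets $H'$ of $\Gamma$. The inequalities of Young and Cauchy--Schwarz give
$$\|\mu_m1_H\|_2\le\sum_{H'}\mu(H')\,\|\mu_{m-1}1_{H/H'}\|_2\le\Bigl(e_{m-1}\max_{H'}\mu(H')\Bigr)^{1/2}.$$
Comparing the last two displays and using \eqref{step}, we find a coset $H'$ for which $Z=Y\cap H'$ has size at least $N^{1-O(1/\ell)}$.

Every solution counted by $T_3^+(Z)$ splits into at most three minimal vanishing subsums. Dividing such a subsum by one of its terms and applying Theorem \ref{ess}, we see that there are at most $e^{O(r+1)}|Z|$ possibilities for it. Hence
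$$T_3^+(Z)\le N^{O(1/\ell)}|Z|^3\le|Z|^6N^{-3+O(1/\ell)}.$$
The lemma follows on taking $\ell$ to be a large absolute constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decomp}]
We may assume that $A$ is large. We use the iteration of Balog and Wooley \cite{BW}. Start with $Y=A$. As long as $|Y|\ge|A|/2$ and $T_{h_0}^\times(Y)\ge|Y|^{2h_0-2}$, remove from $Y$ the set given by Lemma \ref{extract}. If the process stops with $|Y|\ge|A|/2$, take $X=Y$. Otherwise the removed sets $Z_i$ are disjoint and their union $X$ has size at least $|A|/2$. The triangle inequality in $L^6$ then gives
$$T_3^+(X)^{1/6}\le\sum_iT_3^+(Z_i)^{1/6}\le(|A|/2)^{-1/3}\sum_i|Z_i|\ll|X|^{2/3}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
The upper bound is \eqref{upper}. Let $h\ge h_0$ and take $X$ from Proposition \ref{decomp}. For either operation we have $T_{m+1}(X)\le|X|^2T_m(X)$. So we can make the choice \eqref{choice} such that $V=f(U)$ satisfies $T_h^+(V)\ll n^{2h-2}$.

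Let $\cE$ be the family of a relation $w$ of length $k$, so that $2\le k\le2h$. Multiplication by a nonzero integer preserves Haar measure on a torus. By H\"older's inequality and interpolation between $L^2$ and $L^{2h}$,
$$|\cE|\le\int\prod_{i=1}^k|\widehat{1_V}(w_i\xi)|\,d\xi\le\|\widehat{1_V}\|_k^k\ll n^{k-\sigma},\qquad\sigma=1+\frac{k-2}{2h-2}.$$
The inequality $\sigma\ge(k-1)/h$ is linear in $k$ and holds at $k=2$ and at $k=2h$, so it holds throughout. Hence $|\cE|\,p^k\ll n^{1/h}$.

Together with Proposition \ref{sub}, this lets us apply Theorem \ref{main} to the families of all relations, with $K\ll1$. We obtain $S\subset U$ with $|S|\gg|A|^{1/h}$ such that $S$ and $f(S)$ are both $B_h$ sets. The corresponding subset of $X$ is the required bi--$B_h$ set.
\end{proof}

\end{document}
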